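# Chern–Simons Action at Finite Temperature and Density in an Arbitrary Gauge Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parity odd effective action of a massive Dirac fermion is calculated at finite temperature and density in any odd dimension. The calculation is done at the order in spatial gradients at which the Chern–Simons term appears, with a proved bound on the remainder. It is exact in the gauge field and in its time dependence. The field may be nonabelian and space may be curved, provided that for $\mu^2\ge m^2$ the Polyakov loop has no eigenvalue $-1$. The result is a gauge invariant integral of a generalized Polyakov loop. It shows that the Chern–Simons term survives in a cold medium with $\mu^2>m^2$: an abelian vertex with $r+1$ slowly varying legs has a coefficient of degree $2r-1$ in $m/|\mu|$, the same in every dimension. In five-dimensional $SU(2)$ theory, which has no Chern–Simons term, density induces a parity odd vertex with one derivative fewer. The trace identity is extended to backgrounds with an electric field.

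## 1. Introduction

Chern–Simons (CS) terms are among the simplest topological objects that a fermion loop can produce. They give mass to gauge fields in three dimensions, describe Hall currents, and are tied to the chiral anomaly in one dimension fewer. In vacuum they are induced with a fixed coefficient [1,2].

Sissakian, Shevchenko and Solganik [3], extending work of Niemi and Semenoff, calculated the lowest graphs in a medium in three and five dimensions. They found that the coefficient is multiplied by $\Theta(m)$, where

$$\Theta(E)=\frac{\sinh\beta E}{\cosh\beta E+\cosh\beta\mu}=1-n_+-n_-,\qquad n_\pm=\frac1{e^{\beta(E\mp\mu)}+1}.\tag{1}$$

They concluded that this factor is the same for all odd dimensions and gauge groups, and that the CS term disappears at $T=1/\beta=0$ if $\mu^2>m^2$.

A CS term with such a coefficient is not invariant under large gauge transformations, so it is only part of the answer. Invariance is restored by summing all orders in the field [4,5]. This was done exactly for backgrounds without electric field, in three dimensions [5,6], in any odd dimension [7], and at finite density [8]. An abelian response action for mixed states in all dimensions was given in [9].

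For general nonabelian backgrounds the closest result is that of Salcedo [10]. He expanded in spatial covariant derivatives only, in flat three-dimensional space-time. Static nonabelian amplitudes with electric field were calculated in three dimensions in [11]. It is also known that the static and long wavelength limits differ, in three dimensions [12] and, for the lowest graphs at $\mu=0$, in five [13].

Our goal is the complete parity odd action at the order of the CS term, for any odd dimension, gauge group, time dependence and spatial geometry, at finite density. We use Salcedo's expansion, known in geometry as the adiabatic limit. Bismut and Cheeger [14] found this limit for the $\eta$-invariant of a self-adjoint Dirac operator, and at $\mu=0$ our intermediate formula (21) is an integral transform of the integrand of their $\eta$-form.

At real $\mu$ the operator is not self-adjoint, and proper-time integrals diverge once $\mu$ is large. We therefore work with the propagator. We borrow Getzler's counting of $\gamma$-matrices [15] and a version of the conjugation argument of Bismut and Freed [16]. The main results are (23) and (25).

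Section 2 defines the action and gives an exact representation of it. Section 3 contains the derivation. Section 4 applies the result in three dimensions, and section 5 in five and more. Section 6 treats the trace identity, and section 7 sums up.

## 2. Parity odd action at finite temperature and density

Space-time is $S^1\times X$, with $0\le\tau\le\beta$ and antiperiodic fermions. Space $X$ is a closed spin manifold of dimension $2n$ with metric $g/\epsilon^2$. The gauge field is any smooth $U(N)$ connection $d+A$, independent of $\epsilon$, with $A$ antihermitian. This covers every compact group and representation. We write

$$A=A_0\,d\tau+\mathbf A,\qquad F=d\tau\wedge\mathcal E+\mathcal B .$$

Each spatial covariant derivative carries a factor $\epsilon$, and the volume grows as $\epsilon^{-2n}$. The CS term is of order $\epsilon^0$.

Take hermitian $\gamma$-matrices with $\gamma^0\gamma^1\cdots\gamma^{2n}=i^n$ and put $\alpha^j=-i\gamma^0\gamma^j$. The Dirac operator is $m+iP$, with $m>0$ and

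$$P=\gamma^0(K+\epsilon\,\alpha^j\nabla_j),\qquad K=-i(\partial_\tau+A_0)+i\mu .\tag{2}$$

The Lichnerowicz formula gives

$$P^2=K^2+\epsilon^2\left(\nabla^*\nabla+\tfrac14R_g\right)-i\epsilon\,\alpha^jF_{0j}-\tfrac12\epsilon^2\alpha^i\alpha^jF_{ij},\tag{3}$$

where $R_g$ is the scalar curvature. Reversal of orientation replaces $P$ by $-P$. The parity odd action is therefore

$$\Gamma_\epsilon=-\tfrac12\left[\ln\det(m+iP)-\ln\det(m-iP)\right].\tag{4}$$

We use $\zeta$-function determinants with the cut along the negative axis [17]. They are invariant under all gauge transformations. They are holomorphic in $m$ and $\mu$ as long as the cut is free of eigenvalues.

The action (4) includes the parity anomaly of the regulator. In the normalization of [3], where the vacuum result is $i\pi W$, the action is

$$I_\epsilon=\Gamma_\epsilon+i\pi W[A-\mu\,d\tau],\qquad \delta W=\frac i{2\pi}\int_{S^1\times X}\hat A\wedge{\rm tr}\left(\delta A\,e^{iF/2\pi}\right).\tag{5}$$

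Here $W$ is the CS functional, $\hat A=\det^{1/2}\frac{iR/4\pi}{\sinh(iR/4\pi)}$, and $R$ is the curvature two-form of $X$.

Let $U(x)={\rm T}\exp(-\int_0^\beta A_0\,d\tau)$ be the Polyakov loop. Our only assumption on the background is

$$\mu^2<m^2,\quad\text{or}\quad U(x)\text{ has no eigenvalue }-1\text{ at any }x.\tag{6}$$

To see its meaning, let $K_x$ be the operator $K$ on the circle over $x$. It is self-adjoint up to a constant, and its eigenvalues $q$ are fixed by $-e^{-iq\beta}\in{\rm spec}\,(e^{\beta\mu}U)$. So (6) says exactly that $q^2+E^2\neq0$ for all $E\ge m$.

Condition (6) then holds on the whole segment $[0,\mu]$. By compactness, for all chemical potentials in a thin complex neighbourhood $\mathcal O$ of this segment,

$$|q^2+E^2|\ge c\,(|q|^2+E^2),\qquad E\ge m,\quad c>0.\tag{7}$$

We first represent $\Gamma_\epsilon$ for imaginary $\mu$, when $P$ is a self-adjoint Dirac operator. For such an operator on a closed odd-dimensional manifold, $\vartheta(t)={\rm Tr}\,Pe^{-tP^2}$ is $O(t^{1/2})$ as $t\to0$ [16]. In terms of the nonzero eigenvalues $\xi$ of $P$, the function

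$$\eta(z)=\sum{\rm sgn}\,\xi\,|\xi|^{-z}=\frac1{\Gamma(\frac{z+1}2)}\int_0^\infty t^{(z-1)/2}\vartheta(t)\,dt$$

is therefore holomorphic for ${\rm Re}\,z>-2$. Zero modes cancel in (4), and for small $m$ the binomial series gives

$$\sum_\xi\left[(m+i\xi)^{-z}-(m-i\xi)^{-z}\right]=-2i\sum_{j\ge0}\binom{-z}{j}m^j\sin\frac{\pi(z+j)}2\,\eta(z+j).$$

Half of the $z$-derivative at $z=0$ is

$$\Gamma_\epsilon=-\frac{i\pi}2\eta(0)+i\sum_{j\ge0}\frac{(-1)^jm^{2j+1}}{2j+1}\,\eta(2j+1).\tag{8}$$

Put $\phi(s)=\int_0^\infty e^{-st}\vartheta(t)\,dt$. Its Taylor series is $\sum_j(-s)^j\eta(2j+1)$, and $\int_0^\infty\phi(\lambda^2)\,d\lambda=\frac\pi2\eta(0)$. Hence, for small $m$ and by analyticity for all $m>0$,

$$\Gamma_\epsilon=-i\int_m^\infty\phi(\lambda^2)\,d\lambda .\tag{9}$$

The proper time can now be eliminated. For any integer $\ell\ge n+2$,

$$\phi=J\,{\rm Tr}\left[P(P^2+s)^{-\ell}\right],\qquad (Ju)(s)=(\ell-1)\int_s^\infty(s'-s)^{\ell-2}u(s')\,ds'.\tag{10}$$

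This follows from $Je^{-st}=(\ell-1)!\,t^{1-\ell}e^{-st}$. The trace in (10) converges absolutely. We continue (9) and (10) to real $\mu$ in section 3.3.

## 3. Arbitrary gauge field background

### 3.1 The propagator

Let $\lambda\ge m$, $h=\epsilon/\lambda$ and $L=1+P^2/\lambda^2$. All constants below are independent of $\lambda$, of small $\epsilon$, and of $\mu\in\mathcal O$. They are also uniform on compact families of backgrounds obeying (6).

Let $H^l$ be the Sobolev spaces of the metric $\lambda^2d\tau^2+g/h^2$. In this metric all curvatures and their derivatives are bounded, and the injectivity radius is bounded below. The Sobolev and elliptic inequalities therefore hold uniformly.

Fix $x\in X$ and let $hy$ be normal coordinates at $x$. Choose frames by parallel transport along rays at fixed $\tau$. Taylor expansion of (3) gives

$$L\sim\sum_{j\ge0}h^jL_j,\qquad L_0=1+K_x^2/\lambda^2-\partial_y^2 .\tag{11}$$

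The coefficients of $L_j$ are polynomials in $y$. Those of the remainder after $j$ terms are $O(h^j(1+|y|)^j)$, together with their derivatives.

By (7) and Fourier transformation in $y$, the operator $L_0^{-1}:H^l\to H^{l+2}$ is uniformly bounded. The momentum derivatives of its symbol obey the same bound. So it also maps $H^l_\infty$ to $H^{l+2}_\infty$, where $H^l_\infty$ consists of the functions that stay in $H^l$ after multiplication by any polynomial in $y$.

Next we invert $L$. Take a partition $\sum\chi_a^2=1$ on $X$, with supports in balls $|y|\le h^{-1/2}$ of bounded overlap, and with $y$-derivatives $O(h^{1/2})$. On each ball the coefficients of $L-L_0$ are $O(h^{1/2})$. For small $h$ this gives

$$\|\chi_au\|_{H^2}\le C\|L\chi_au\|_{H^0}\le C\|\chi_aLu\|_{H^0}+C'h^{1/2}\|u\|_{H^1(\text{ball})}.$$

Summing the squares, we get $\|u\|_{H^2}\le C\|Lu\|_{H^0}$. The index of $L$ is zero, so $L$ is invertible. Elliptic regularity, duality and interpolation give

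$$\|L^{-1}\|_{H^l\to H^{l+2}}\le C_l\qquad\text{for all integers }l.\tag{12}$$

In particular $\lambda\pm iP$ is invertible for all $\lambda\ge m$. Thus the cut in (4) is free of eigenvalues for all $\mu\in\mathcal O$.

The bound (12) also justifies the formal expansion of $L^{-1}$. Suppose $u\sim\chi(hy)\sum h^ju_j$ in $H^l$, where $u_j\in H^l_\infty$ and $\chi$ is a fixed cutoff equal to one near zero. Solve recursively

$$L_0u_j'=u_j-\sum_{i\ge1}L_iu'_{j-i},\qquad u'_j\in H^{l+2}_\infty .$$

Then $L\left(\chi\sum_{j<j_0}h^ju'_j\right)-u=O(h^{j_0})$ in $H^l$. Derivatives of the cutoff are harmless, since they are supported at $|y|\ge c/h$. By (12), $L^{-1}u\sim\chi\sum h^ju'_j$ in $H^{l+2}$.

A $\delta$-function at $y=0$ lies in $H^{-n-1}_\infty$, and elements of $H^{n+1}$ are continuous. Let $Y$ be a first order operator with an expansion like (11), and let $a+b=\ell\ge n+2$. Then

$${\rm Tr}\left[L^{-a}YL^{-b}\right]=\lambda h^{-2n}\int_0^\beta d\tau\int_Xd{\rm vol}_g\;{\rm tr}\left(L^{-a}YL^{-b}\right)(\tau,x;\tau,x).\tag{13}$$

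We have shown that the kernel in (13) is given by its formal series in $h$, with uniform remainders.

### 3.2 The trace of $\gamma$-matrices

We need (13) for $Y=P/\lambda$ and for $Y=\delta P/\lambda$, where $\delta$ varies $A$ and $\mu$. Both contain the factor $\gamma^0$. The trace of $\gamma^0$ with fewer than $2n$ matrices $\alpha$ vanishes, while ${\rm tr}\,\gamma^0\alpha^1\cdots\alpha^{2n}=(2i)^n$.

In our frames the spin connection vanishes at $y=0$ and is quadratic in $\alpha$. So (3) shows that $L_j$ contains at most $j$ matrices $\alpha$. The same holds for the coefficients of $L^{-1}$, of $K/\lambda$, and of $\gamma^0\delta P/\lambda=\delta K/\lambda+h\alpha^j\delta A_j$.

For $Y=\gamma^0K/\lambda$ or $Y=\delta P/\lambda$, the traced kernel therefore starts at order $h^{2n}$. All our series are invariant under $(h,y,\alpha)\to(-h,-y,-\alpha)$, so the next term is of order $h^{2n+2}$.

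At order $h^{2n}$ only the terms with exactly one $\alpha$ for each power of $h$ survive, and no two $\alpha$'s may be contracted. We can then replace $\epsilon\alpha^j$ by the form $dx^j$. After rescaling $y\to\lambda y$, the operator $P^2+\lambda^2$ becomes

$$K_x^2+\lambda^2-V+H_R,\qquad V=\mathcal B+i\mathcal E,\qquad H_R=-\sum_i\left(\partial_i+\tfrac14R_{ij}y^j\right)^2.\tag{14}$$

The forms are taken at the point $x$, but keep their full dependence on $\tau$. Define operators on the circle over $x$ by

$$G=(K_x^2+E^2)^{-1},\qquad\mathcal G=(K_x^2+E^2-V)^{-1}=\sum_{j=0}^{2n}G\,(VG)^j .\tag{15}$$

We write ${\rm Tr}_x$ for the trace over this circle and over colour. If a kernel jumps at equal times, we take the mean of its two limits.

The operator $H_R$ commutes with $K_x$ and $V$. Mehler's formula [15] reads $e^{-tH_R}(0,0)=(4\pi t)^{-n}\det^{1/2}\frac{tR/2}{\sinh(tR/2)}$. Equivalently, for $u(z)=e^{-tz}$,

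$$(2i)^n\,u(H_R)(0,0)=\sum_{k=0}^n(2i)^k\hat A_{2n-2k}\int\frac{d^{2k}p}{(2\pi)^{2k}}\,u(p^2),\tag{16}$$

where subscripts give the degree of a form. By Laplace transformation and analytic continuation, (16) also holds for $u=\prod_j(z+z_j)^{-1}$ with more than $n$ factors and $z_j\notin(-\infty,0]$.

Expand the inverse powers of (14) in $V$ and in the eigenfunctions of $K_x$. By (7), only functions $u$ of this kind occur. The leading term is thus expressed through

$$\langle f\rangle_\lambda=\sum_{k=0}^n(2i)^k\int_X\hat A\wedge\int\frac{d^{2k}p}{(2\pi)^{2k}}\,f_{2k}(E),\qquad E^2=\lambda^2+p^2 .\tag{17}$$

It remains to treat the spatial part $Q=\gamma^0\alpha^jh\nabla_j$ of $P/\lambda$. It contains one $\alpha$ without a power of $h$. Put $Z=\gamma^0\alpha^jy^j$. Then

$$Q=-\tfrac12[L,Z]+\gamma^0S,\tag{18}$$

where the coefficient of $h^j$ in $S$ contains at most $j-1$ matrices $\alpha$. This is checked term by term in (3):

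- The term $K^2$ commutes with $Z$.
- The Laplacian gives $[h^2\nabla^*\nabla,Z]=-2Q$, up to terms $\gamma^0O(h^2)\alpha$ and $\gamma^0O(h^2)\alpha\,h\nabla$.
- The electric term gives the anticommutator $h\{\alpha^i,\alpha^j\}$, which has no $\alpha$.
- The magnetic term gives the commutator $h^2[\alpha^i\alpha^j,\alpha^k]$, which has one.

By cyclicity, $(\ell-1){\rm Tr}\,QL^{-\ell}=\sum_{a=1}^{\ell-1}{\rm Tr}\,L^{-a}QL^{a-\ell}$. Insert (18) into the series for the kernels on the right. The commutators add up to $-\frac12[Z,L^{1-\ell}]$, whose kernel vanishes at $y=y'=0$. The terms with $S$ start beyond order $h^{2n}$, and so at $h^{2n+2}$. Thus $Q$ contributes only to the remainder.

Restoring the powers of $\lambda$, we obtain

$$\begin{aligned}{\rm Tr}\left[P(P^2+\lambda^2)^{-\ell}\right]&=\left\langle{\rm Tr}_x\,K\mathcal G^\ell\right\rangle_\lambda+O(\epsilon^2\lambda^{-2\ell}),\\ {\rm Tr}\left[\delta P(P^2+\lambda^2)^{-\ell}\right]&=\left\langle{\rm Tr}_x(\delta K+\delta\mathbf A)\mathcal G^\ell\right\rangle_\lambda+O(\epsilon^2\lambda^{-2\ell}).\end{aligned}\tag{19}$$

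### 3.3 The effective action

To integrate (19) we need the behaviour of $f={\rm Tr}_xK\mathcal G$ at large $E$. By (7), $\|K^aG\|=O(E^{a-2})$ for $a\le2$, and the trace norm of $G$ is $O(1/E)$. A term of $f$ with $j\ge1$ factors $V$ is therefore $O(E^{-2j})$.

In degree $2k$ only ${\rm Tr}_xKG(\mathcal BG)^k$ has $j\le k$. Move all $G$ to the left, using $\mathcal BG=G\mathcal B+G[K^2,\mathcal B]G$. Each commutator gains a factor $1/E$. Up to $O(E^{-2k-2})$ we are left with

$${\rm Tr}_x\,KG^{k+1}\mathcal B^k+\sum_jc_j\,{\rm Tr}_x\,K^2G^{k+2}\,\mathcal B^j[K,\mathcal B]\,\mathcal B^{k-1-j},$$

with numerical $c_j$. By Poisson summation, the equal-time kernel of these functions $u(K)$ is the number $\int u(q)\,dq/2\pi$, up to exponentially small terms. The first trace then vanishes because $u$ is odd. The others are proportional to $\int d\tau\,\partial_\tau{\rm tr}\,\mathcal B^k=0$. Hence

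$$f_{2k}(E)=O(E^{-2k-2}).\tag{20}$$

The same bound holds for large $E$ in a narrow complex sector, so it may be differentiated.

Now apply $J$ to the first line of (19). Since $\mathcal G^\ell=(-\partial_{E^2})^{\ell-1}\mathcal G/(\ell-1)!$, we get

$$\phi(\lambda^2)=\langle f\rangle_\lambda+O(\epsilon^2/\lambda^2),\qquad\langle f\rangle_\lambda=O(\lambda^{-2}).$$

The integrals (9) and (10) thus converge uniformly in $\mathcal O$, and both sides of (9) are holomorphic there. They agree for imaginary $\mu$, so they agree in all of $\mathcal O$. For the given real $\mu$ this proves

$$\Gamma_\epsilon=\Gamma+O(\epsilon^2),\qquad\Gamma=-i\int_m^\infty d\lambda\,\left\langle{\rm Tr}_xK\mathcal G\right\rangle_\lambda .\tag{21}$$

The remaining trace belongs to an ordinary differential equation. It can be evaluated through the monodromy matrix, in the manner of Gelfand and Yaglom [18]. Introduce the generalized Polyakov loop

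$$\mathcal M_E(\tau,x)={\rm T}\exp\int_\tau^{\tau+\beta}d\tau'\begin{pmatrix}-A_0&1\\E^2-\mathcal B-i\mathcal E&-A_0\end{pmatrix}.\tag{22}$$

It is a $2N\times2N$ matrix of forms on $X$. The operator $\begin{pmatrix}iK&-1\\V-E^2&iK\end{pmatrix}$ has monodromy $e^{\beta\mu}\mathcal M_E$.

The antiperiodic Green function of this operator has a unit jump at equal times. Its two limits there are $(1+e^{\beta\mu}\mathcal M_E)^{-1}$ and $-e^{\beta\mu}\mathcal M_E(1+e^{\beta\mu}\mathcal M_E)^{-1}$. On the other hand, the diagonal blocks of its inverse are $-i\mathcal GK$ and $-iK\mathcal G$, so the trace of the inverse is $-2if$.

Equating the two expressions for the trace and substituting in (21), we arrive at the main result. **For every smooth background obeying (6), in any dimension $2n+1$,**

$$\boxed{\;\Gamma_\epsilon=\frac14\sum_{k=0}^n(2i)^k\int_m^\infty dE\;w_k(E)\int_0^\beta d\tau\int_X\hat A\wedge\left[{\rm tr}\,\frac{1-e^{\beta\mu}\mathcal M_E}{1+e^{\beta\mu}\mathcal M_E}\right]_{2k}+O(\epsilon^2).\;}\tag{23}$$

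The weights come from the integrals over $\lambda$ and $p$ at fixed $E$:

$$w_0=1,\qquad w_k(E)=\frac{2E}{(4\pi)^k(k-1)!}\int_m^E(E^2-\lambda^2)^{k-1}d\lambda .\tag{24}$$

A gauge transformation conjugates $\mathcal M_E$. So the integrand of (23) is invariant under both small and large transformations.

### 3.4 The current

Let $\psi_\ell(s)={\rm Tr}\,[\delta P(P^2+s)^{-\ell}]$ and $\psi=J\psi_\ell$. The variation of the trace in (10) is $(1-2\ell-2s\partial_s)\psi_\ell$. Since $Js\partial_s=(s\partial_s-\ell+1)J$, this gives

$$\delta\phi(\lambda^2)=-\partial_\lambda\left[\lambda\,\psi(\lambda^2)\right].$$

The part of degree $2k$ of ${\rm Tr}_x(\delta K+\delta\mathbf A)\mathcal G$ is $O(E^{-2k-1})$. So the second line of (19) can be integrated:

$$\psi(\lambda^2)=\left\langle{\rm Tr}_x(\delta K+\delta\mathbf A)\mathcal G\right\rangle_\lambda+O(\epsilon^2/\lambda^2).$$

In $\lambda\psi$ at $\lambda\to\infty$, only the terms with $k$ factors $V$ survive. As in section 3.3, their propagators may be moved together and replaced by free ones. They give

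$$\lambda\,(2i)^k\int\frac{dq\,d^{2k}p}{(2\pi)^{2k+1}}\frac1{(q^2+p^2+\lambda^2)^{k+1}}=\frac1{2\,k!}\left(\frac i{2\pi}\right)^k .$$

Also $d\tau\wedge[(\delta K+\delta\mathbf A)V^k]_{2k}=-i\,[\delta(A-\mu\,d\tau)\wedge F^k]'$, where the prime selects the part containing $d\tau$. Hence $-i\lambda\psi\to i\pi\,\delta W$, and (9) gives $\delta\Gamma_\epsilon=-im\,\psi(m^2)-i\pi\,\delta W$.

Thus the variation of the action (5) is

$$\boxed{\;\delta I_\epsilon=-im\left\langle{\rm Tr}_x\,(\delta K+\delta\mathbf A)\,\frac1{K^2+E^2-\mathcal B-i\mathcal E}\right\rangle_m+O(\epsilon^2).\;}\tag{25}$$

The convergence is uniform on compact families of backgrounds. So the first term is the variation of $I=\lim_{\epsilon\to0}I_\epsilon$. In what follows, $\epsilon\to0$ is always taken before $T\to0$.

## 4. CS in three-dimensional theory

For $n=1$, formula (21) reads

$$\Gamma=\frac1\pi\int_m^\infty dE\,E(E-m)\int_X{\rm Tr}_x\,KG^2\,(\mathcal B-\mathcal EG\mathcal E).\tag{26}$$

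In flat space at $\mu=0$, this is the order of the expansion calculated in [10]. We now consider a cold dense medium, keeping all orders in the nonabelian field.

Let $\mu^2>m^2$. By (6) we can choose the gauge $A_0=i\Phi(x)$, where $\Phi=iT\ln U$ has eigenvalues $|\Phi_a|<\pi T$. Split the spatial field into static and oscillating parts:

$$\mathbf A=\bar A+\tilde A,\qquad\tilde A=\sum_{\nu\ne0}A_\nu e^{i\nu\tau},\qquad\nu\in2\pi T\,\mathbb Z .$$

In the eigenbasis of $\Phi$ we have $\mathcal E_\nu^{ba}=i\Delta A_\nu^{ba}$, with $\Delta=\nu+\Phi_b-\Phi_a$. The variation (25) with respect to $\tilde A$ contains only ${\rm Tr}_x\,\delta\tilde A\,G\mathcal EG$. So $I$ is exactly quadratic in $\tilde A$.

All frequency sums below follow by partial fractions from

$$T\sum_\omega\frac1{\omega+iz}=-\frac i2\tanh\frac{\beta z}2,\qquad\omega\in\pi T(2\mathbb Z+1).$$

Put $\rho=n_+-n_-$, and let the index $a$ mean that $\mu$ is replaced by $\mu_a=\mu-i\Phi_a$. With $q=\omega+i\mu_a$,

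$$T\sum_\omega\frac{2E\Delta}{(q^2+E^2)((q+\Delta)^2+E^2)}=\frac{\Delta(\Theta_a+\Theta_b)+2iE(\rho_a-\rho_b)}{\Delta^2+4E^2}\equiv\Pi_{ab}(\nu,E).$$

Therefore

$$I-I\big|_{\tilde A=0}=-\frac{m\beta}{4\pi}\int_X\sum_{\nu,a,b}A^{ab}_{-\nu}\wedge A^{ba}_\nu\int_m^\infty dE\;\Pi_{ab}(\nu,E).\tag{27}$$

Let $T\to0$ with $\beta\Phi$ and the function $\tilde A(\tau/\beta,x)$ fixed. In the energy integral, the $\Theta$ terms give $\Delta/2|\mu|$ and the $\rho$ terms give $(\Phi_a-\Phi_b)/2|\mu|$, up to $o(T)$. The Polyakov loop cancels in the sum, and

$$I-I\big|_{\tilde A=0}\;\longrightarrow\;\frac m{|\mu|}\,\frac i{8\pi}\int_0^\beta d\tau\int_X{\rm tr}\,\tilde A\wedge\partial_\tau\tilde A .\tag{28}$$

The corresponding part of the vacuum term $i\pi W$ is $\frac i{8\pi}\int{\rm tr}\,\tilde A\wedge(\partial_\tau\tilde A+[A_0,\tilde A])$. Thus the Fermi sea removes the commutator and multiplies the rest by $m/|\mu|$. For weak abelian fields this factor is the known intrinsic Hall conductivity of a doped Dirac band [19].

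## 5. Chern–Simons in arbitrary odd dimension

We begin with five dimensions. For flat $X$, formula (21) gives

$$\begin{aligned}\Gamma=\frac i{6\pi^2}\int_m^\infty dE\,E(E-m)^2(2E+m)\int_X{\rm Tr}_x\,KG^2\big[&\mathcal BG\mathcal B+\mathcal E(G\mathcal E)^3\\&-\mathcal BG\mathcal EG\mathcal E-\mathcal EG\mathcal BG\mathcal E-\mathcal EG\mathcal EG\mathcal B\big].\end{aligned}\tag{29}$$

This action contains structures absent from the CS term. To exhibit one, take $SU(2)$ on a flat torus, where the five-dimensional CS form vanishes identically. Put $A_0=0$, and consider the term linear in $\bar A$ and quadratic in $\tilde A$.

To this order $\mathcal E_{-\nu}\mathcal B_\nu+\mathcal B_{-\nu}\mathcal E_\nu=i\nu\,d(A_{-\nu}\wedge A_\nu)$. So (25) gives for this term

$$I^{(3)}=-4m\beta\sum_{\nu\ne0}\int\frac{d^4p}{(2\pi)^4}\,i\nu\,\Sigma(\nu)\int_X{\rm tr}\,(d\bar A\wedge A_{-\nu}\wedge A_\nu).$$

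Here, with $q=\omega+i\mu$ and a prime for $\partial_E$,

$$\Sigma(\nu)=T\sum_\omega\frac1{(q^2+E^2)^2((q+\nu)^2+E^2)}=\Theta\,\Sigma_{\rm vac}(\nu)+\frac1{4E^2}\left[\frac{n_+'}{\nu^2+2iE\nu}+\frac{n_-'}{\nu^2-2iE\nu}\right].$$

The vacuum integral $\Sigma_{\rm vac}$ is even in $\nu$. The colour trace is proportional to $\varepsilon^{abc}$, so ${\rm tr}\,(d\bar A\wedge A_{-\nu}\wedge A_\nu)$ is even too. Only the odd part of $\Sigma$ contributes, and

$$I^{(3)}=-\frac{m\beta}{4\pi^2}\sum_{\nu\ne0}\int_m^\infty dE\,\frac{(E^2-m^2)\,\rho'(E)}{\nu^2+4E^2}\int_X{\rm tr}\,(d\bar A\wedge A_{-\nu}\wedge A_\nu).\tag{30}$$

In the cold limit of section 4 this becomes

$$I^{(3)}\simeq{\rm sgn}\mu\;\frac m{16\pi^2}\left(1-\frac{m^2}{\mu^2}\right)\int_0^\beta d\tau\int_X{\rm tr}\,(d\bar A\wedge\tilde A\wedge\tilde A).\tag{31}$$

This vertex has one derivative, while the cubic CS vertex has two. It is absent at $\mu=0$, the case studied in [13], because $\rho$ vanishes there. So at finite density the nonabelian action cannot be described by a coefficient in front of $W$.

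In the abelian theory the lowest vertex does keep the CS form, and we can find its coefficient in any dimension. Let $X$ be a flat torus of dimension $2n$, and let the $n+1$ legs have frequencies $\nu_0,\dots,\nu_n$ with zero sum.

The lowest term of (25) has $n$ factors $V$ and free propagators. It contains at most one $\mathcal E$, so the order of these factors is immaterial. The vertex therefore equals that of $i\pi W$ multiplied by

$$\kappa=2m(4\pi)^n\sum_{\sigma\in S_n}\int\frac{d^{2n}p}{(2\pi)^{2n}}\,T\sum_\omega\prod_{j=0}^n\frac1{(q+\nu_{\sigma1}+\dots+\nu_{\sigma j})^2+E^2},\qquad E^2=m^2+p^2.\tag{32}$$

This is a sum over cyclic orderings, symmetric in all legs.

Suppose one leg is static. The sum over its positions acts as $-\partial_{E^2}$ on the loop formed by the other legs, and

$$\int\frac{d^{2n}p}{(2\pi)^{2n}}\,(-\partial_{E^2})u=\frac1{4\pi}\int\frac{d^{2n-2}p}{(2\pi)^{2n-2}}\,u .$$

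Thus a static leg can be deleted, with $n\to n-1$, and $\kappa$ is unchanged. If all legs are static we reach $n=0$ and obtain $\kappa_0=\Theta(m)$. This proves the abelian static result of [3] in every odd dimension.

Now let exactly $r+1\ge2$ frequencies be nonzero. Assume they are generic, meaning that no nonempty proper subset of them has zero sum. After deleting the static legs we have (32) with $n=r$, and all poles in $q$ are simple.

The poles in the upper half-plane share one Fermi factor, and those in the lower half-plane share the other. The two sums of residues are opposite. Hence $T\sum_\omega$ can be replaced exactly by $\Theta(E)\int dq/2\pi$ along the real axis.

The terms linear in $\nu$ are odd in $q$ and drop out. At $\nu=0$ the $q$-integral is proportional to $E^{-2r-1}$. Substituting $u=m/E$, we get

$$\kappa=\kappa_r+O(\nu^2/m^2),\qquad\kappa_r=\frac{\int_0^1(1-u^2)^{r-1}\,\Theta(m/u)\,du}{\int_0^1(1-u^2)^{r-1}\,du}.\tag{33}$$

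The error is uniform in $T$ and $\mu$, since $0<\Theta<1$. At $\mu=0$, the quantities $\kappa_r/16\pi^2$ with $r=0,1,2$ are the three five-dimensional coefficients of [13]. For $r=1$ the comparison needs one integration by parts.

For $T\to0$ and $\mu^2<m^2$, all $\kappa_r$ tend to one. For $\mu^2>m^2$ the upper integral in (33) is cut off at $v=m/|\mu|$, and

$$\kappa_0=0,\qquad\kappa_1=v,\qquad\kappa_2=\frac{3v-v^3}2,\qquad\kappa_3=\frac{15v-10v^3+3v^5}8,\quad\dots\tag{34}$$

So the $n+1$ coefficients $\kappa_0,\dots,\kappa_n$ all occur in dimension $2n+1$. Each depends on the number of time dependent legs but not on the dimension. Only the static one vanishes in a cold dense medium.

## 6. Trace identity

The parity odd fermion number is $\mathcal N=-T\,\partial I/\partial\mu$. Putting $\delta K=i\,\delta\mu$ in (25), we obtain for every background obeying (6)

$$\mathcal N=-mT\left\langle{\rm Tr}_x\,\frac1{K^2+E^2-\mathcal B-i\mathcal E}\right\rangle_m .\tag{35}$$

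If $\mathcal E=0$, the Bianchi identity shows that $\mathcal B$ commutes with $K$. The momentum integrals are then elementary:

$$(2i)^k\int\frac{d^{2k}p}{(2\pi)^{2k}}\frac{\mathcal B^k}{(z+p^2)^{k+1}}=\frac1{z\,k!}\left(\frac{i\mathcal B}{2\pi}\right)^k .$$

If also $A_0=0$, formula (35) reduces to

$$\mathcal N=-T\sum_\omega\frac m{m^2+(\omega+i\mu)^2}\int_X\hat A\wedge{\rm tr}\,e^{i\mathcal B/2\pi}.\tag{36}$$

The integral is the index of the Dirac operator on $X$, that is, half the integrated chiral anomaly. So (36) is the trace identity of [3], and (35) extends it to arbitrary electric field and time dependence.

For $\mathcal E=0$ and any $A_0$, the same integrals turn (21) into

$$\Gamma=-\frac12\int_X\hat A\wedge{\rm tr}\;e^{i\mathcal B/2\pi}\left[\ln\left(1+e^{-\beta(m-\mu)}U\right)-\ln\left(1+e^{-\beta(m+\mu)}U^{-1}\right)\right].\tag{37}$$

This reproduces the actions of [5–8], up to the choice of the parity anomaly term. It also holds for static abelian fields with arbitrary $A_0(x)$, because then $\mathcal E$ commutes with $K$ and $\mathcal E\wedge\mathcal E=0$.

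## 7. Conclusions

We have obtained the parity odd action (23) and current (25) at finite temperature and density, at the order of the CS term and with an $O(\epsilon^2)$ remainder. They hold in any odd dimension, for any compact gauge group, on curved space, and for arbitrary time dependence. The coefficient of [3], the resummed actions without electric field, and the five-dimensional coefficients of [13] are special cases.

The universality found in [3] takes a more precise form. In the abelian theory the coefficient does not depend on the dimension, but it does depend on how many legs vary in time. For $\mu^2>m^2$ at $T\to0$ it is given by the polynomials (34). In the nonabelian theory density also changes the structure of the action, as (28) and (31) show.

One case is not covered: $\mu^2\ge m^2$ with a Polyakov loop that has the eigenvalue $-1$ somewhere. The local propagator then has a pole on the Fermi surface and the bound (7) fails. We make no claim about the gradient expansion there.
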